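\documentclass[11pt]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Pthm}{Prior Results}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{conj*}{The Lifting Conjectures}

\newcommand{\M}{\mathrm{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\chr}{char}

\title{Logarithmic Differentials and the Lifting Problem for $\M_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

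\begin{document}

\begin{abstract}
Does a family of smooth $n$-pointed curves of genus $g$ acquire another marked point after a proper surjective base change? Choi proved that it does in positive characteristic, even if the new point is prescribed on one fiber, and that it need not in characteristic $0$ when $g\ge 3$ and $n>2g+2$. Here we give short proofs of both assertions. In characteristic $p$, the new point is a zero of a logarithmic differential, which we extend from a single fiber by means of the Cartier operator. In characteristic $0$, the theorem of the cube and the residue theorem give counterexamples for all $g\ge 2$ and $n\ge 3$. We use no semiampleness theorem, no compactification of the moduli space, and no information about its Picard group.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field, let $\cM_{g,n}$ be the stack of smooth curves of genus $g$ over $K$ with $n$ distinct ordered points, and let $\M_{g,n}$ be its coarse space. For $g\ge 3$ this variety is neither affine nor projective. Its position between the two extremes is measured by the largest dimension $r(g,n)$ of a complete subvariety, and by the largest dimension $\tilde r(g,n)$ of a complete subvariety through a general point. We omit $n$ from the notation when it is $0$. Some of the basic facts about these numbers are the following.

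\begin{Pthm}\label{prior}
\begin{enumerate}
\item For $g\ge 3$, there is a complete curve through every point of $\M_g$ (see \cite{Oor95}).
\item For $g\ge 2$, we have $r(g)\le g-2$ \cite{Di84,Lo95}.
\item If $\chr K>2$, then $r(6)\ge 2$ \cite{Za99}.
\end{enumerate}
\end{Pthm}

Lower bounds such as (3) come from taking branched covers of a complete family of pointed curves, so they depend on a supply of disjoint sections. Building on Zaal's proof of (3), Choi \cite{Cho23} isolated this difficulty in two statements about the map $\pi:\cM_{g,n+1}\to\cM_{g,n}$ that forgets the last point.

\begin{conj*}
Let $n\ge 1$ and $2g-2+n>0$, and let $u:S\to\cM_{g,n}$ be a morphism from a variety.
\begin{enumerate}
\item Weak version: one has $u\circ q\simeq\pi\circ u'$ for some proper surjection $q:S'\to S$ and some $u':S'\to\cM_{g,n+1}$.
\item Strong version: given a closed point $x$ of $\cM_{g,n+1}$ lying over $u(S)$, one can arrange in addition that $S'$ is a variety and $x\in u'(S')$.
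\end{enumerate}
\end{conj*}

The purpose of this paper is to give an elementary proof of the following theorem.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item If $\chr K>0$, both versions hold, and $q$ can be chosen finite.
\item If $\chr K=0$, the weak version fails for every $g\ge 2$ and $n\ge 3$.
\end{enumerate}
\end{thm}

With (2) restricted to $g\ge 3$ and $n>2g+2$, this is the main theorem of Choi's paper \cite[Theorem 1.4]{Cho23}. Among the consequences he draws from (1) are the following.

\begin{cor}\label{cor:main}
Let $\chr K=p>0$, $g\ge 2$ and $n\ge 1$. Then $r(g,n)=r(g)+1$ and $\tilde r(g,n)=\tilde r(g)+1$. If $g\ge 3$, there is a complete surface through every point of $\M_{g,n}$. If $p>2$, $d\ge 1$ and $g\ge 3\cdot 2^{d-1}$, then $r(g)\ge d$.
\end{cor}

We now compare our method with the earlier one. Choi deduces (1) from Keel's theorem that $\psi_{n+1}$ is semiample on $\overline{\cM}_{g,n+1}$ in characteristic $p$, with exceptional locus in the boundary \cite[Theorem 0.4]{Ke99}. To apply it, he covers and compactifies the given family. Keel's semiampleness criterion is also the tool in \cite{Za99}, and in the recent treatment of product families over a complete curve in \cite[Section 3]{CGO26}.

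We instead write down the new section. A relative differential with simple poles and nonzero constant residues along the marked sections has all of its zeros away from them. Over a finite cover of $S$ such differentials are easy to find, because the condition of being fixed by the Cartier operator is a system of equations $z_j^p=\sum_l a_{jl}z_l$. In genus $0$ no cover is needed, and this is in essence Choi's argument with Kapranov's construction \cite[Theorem 4.16]{Cho23}, \cite{Ka93}. Producing finite covers from equations of this shape is a familiar device (cf.\ \cite{LS77,HL07}). The fixed differentials play a role similar to that of the real-normalized differentials of \cite{GK09}.

For (2), Choi determines the class of a hypothetical new section from the Picard group of $\cM_{g,n}$, which is known through Harer's theorem \cite{AC87}. He then excludes this class using an obstruction of Keel \cite[Lemma 3.4]{Ke99}; see also \cite[Theorem 3.1]{Cho25}. We keep this two-step plan, but carry it out on the configuration space of one fixed curve. There the class is determined by the theorem of the cube, and the obstruction is a sum of residues. This also removes the hypothesis $n>2g+2$, which served to make $\cM_{g,n}$ a variety. For continuous sections without base change, the corresponding problem on configuration spaces was studied by L.~Chen \cite{Che17}.

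\medskip
\textbf{Plan of the paper.} In Section \ref{sec:lift} we restate the conjectures in terms of divisors and recall how Corollary \ref{cor:main} follows. In Section \ref{sec:diff} we extend differentials from a fiber to a family. In Section \ref{sec:results} we prove Theorem \ref{thm:main}.

\medskip
\textbf{Notation.} Varieties are irreducible and reduced, and points are closed points. A \emph{cover} is a finite surjective morphism of varieties. Throughout, $f:C\to S$ is a family of smooth projective connected curves of genus $g$ over a variety, with $n\ge1$ disjoint sections $S_1,\dots,S_n$ and $2g-2+n>0$. Thus $C$ is a variety of dimension $\dim S+1$. We put $\Sigma=S_1+\dots+S_n$ and write $\omega$ for the sheaf of relative differentials. The same symbols denote their restrictions to a fiber $C_s$ and their pullbacks under base change. The residue identifies $\omega(\Sigma)|_{S_i}$ with $\cO_{S_i}$.

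\section{The lifting conjectures, a reformulation and applications}\label{sec:lift}

\subsection{A reformulation of the lifting conjectures}

Let $u:S\to\cM_{g,n}$ classify $f:C\to S$. The pullback of $\pi$ along $u$ is $C\setminus\Sigma\to S$. In particular, the point $x$ in the strong version is represented by a point of $C\setminus\Sigma$.

\begin{defn}
A \textbf{new divisor} is a closed subvariety $T\subset C$ of codimension $1$ that is disjoint from $\Sigma$.
\end{defn}

The next lemma is essentially \cite[Propositions 2.6 and 2.7]{Cho23}.

\begin{lem}\label{lem:new}
\begin{enumerate}
\item If $T$ is a new divisor, then $T\to S$ is a cover, and $u$ has a lift $u':T\to\cM_{g,n+1}$ whose image contains the point represented by any $x\in T$.
\item If the weak version holds for $u$, then a new divisor exists.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $T$ misses $\Sigma$, it contains no fiber of $f$. Hence $T\to S$ is proper and quasi-finite, so finite, and it is surjective because $\dim T=\dim S$. The inclusion $T\to C\setminus\Sigma$ is the lift.

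(2) A lift is an $S$-morphism $S'\to C\setminus\Sigma$. As $S'\to S$ is proper and surjective, its image is closed in $C$ and has a component dominating $S$. This component is not $C$, so it has codimension $1$.
\end{proof}

We will use two further observations.
\begin{enumerate}
\item[(a)] If a section of a line bundle on $C$ vanishes nowhere on $\Sigma$, every irreducible component of its zero locus is a new divisor.
\item[(b)] If $\widetilde C\to C$ is a cover, then a prime divisor of $\widetilde C$ that misses the preimage of $\Sigma$ maps onto a new divisor. So, when looking for a new divisor through $x$, we may replace $S$ by a cover and $x$ by any point above it.
\end{enumerate}

\subsection{Applications of the lifting conjectures}

For completeness we recall Choi's deduction of Corollary \ref{cor:main} \cite[Section 2.3]{Cho23}. Nothing in this subsection is new or is used later. We need the Kodaira--Parshin construction \cite{Par68,Za05}: if $\chr K\ne2$ and $n=2k$, then some cover of $S$ carries a family of smooth curves of genus $2g+k-1$ which are double covers of the fibers of $f$, branched exactly along $\Sigma$.

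\begin{proof}[Proof of Corollary \ref{cor:main}, assuming Theorem \ref{thm:main}]
Let $Z\subset\M_g$ be a complete subvariety. Using level structures, choose a cover $S\to Z$ carrying a family $C$. With its diagonal section, $C\times_SC\to C$ is a pointed family over a complete base of dimension $\dim Z+1$, and its moduli map is finite. Lifting it $n-1$ times gives a complete subvariety of $\M_{g,n}$ of dimension $\dim Z+1$ through any prescribed point above $Z$. Conversely, the fibers of $\M_{g,m+1}\to\M_{g,m}$ are affine for $m\ge1$, so projection to $\M_g$ lowers the dimension of a complete subvariety by at most $1$. With Prior Results \ref{prior}(1), this proves the first two assertions.

If $p>2$, take $n=2k$ and pass to double covers. The resulting moduli map is finite, since a curve of genus at least $2$ has finitely many involutions. Hence $r(2g+k-1)\ge r(g)+1$ for all $k\ge1$, and the last assertion follows by induction on $d$.
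\end{proof}

Choi also derives a bound in characteristic $2$ from Theorem \ref{thm:main}(1) by using triple covers. We do not revisit that derivation.

\section{Differentials detecting a new section}\label{sec:diff}

In this section $\chr K=p>0$. We use two classical facts.

First, the rational differentials on a smooth projective curve carry the Cartier operator $\Car$ \cite{Ca57}, \cite[no.~10]{Se58}. In any local parameter $t$ at any point, it is given by
\begin{equation}\label{eq:cartier}
\Car\Big(\sum_k c_kt^k\,\frac{dt}{t}\Big)=\sum_k c_{pk}^{1/p}\,t^k\,\frac{dt}{t}.
\end{equation}
Thus $\Car$ is $p^{-1}$-linear, preserves $H^0(C_s,\omega(\Sigma))$, and replaces each residue by its $p$th root.

Second, a finite-dimensional $K$-vector space with a $p^{-1}$-linear operator is a direct sum $V_{\mathrm{ss}}\oplus V_{\mathrm{nil}}$ of stable subspaces, where $V_{\mathrm{ss}}$ has a basis of fixed vectors and the operator is nilpotent on $V_{\mathrm{nil}}$. This is Fitting's lemma, together with the theorem of Hasse and Witt \cite[\S14]{Mum70} applied to the inverse operator on $V_{\mathrm{ss}}$.

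\begin{prop}\label{prop:extend}
Let $o\in S$ and $\theta\in H^0(C_o,\omega(\Sigma))$. There are a cover $S'\to S$, a point $o'$ above $o$, and a section $\eta$ of $\omega(\Sigma)$ on $C\times_SS'$ such that $\eta$ restricts to $\Car^g\theta$ on the fiber over $o'$ and has constant residue along each $S_i$.
\end{prop}

\begin{proof}
Decompose $H^0(C_o,\omega(\Sigma))$ as above. By \eqref{eq:cartier}, the forms in $V_{\mathrm{nil}}$ have zero residues, so they are regular. Hence $\dim V_{\mathrm{nil}}\le g$ and $\Car^g$ kills $V_{\mathrm{nil}}$. It follows that $\Car^g\theta$ is a $K$-linear combination of fixed forms. We can extend these one after another, passing to a further cover each time. So we may assume that $\Car\theta=\theta$.

Since $H^1(C_s,\omega(\Sigma))=0$ for all $s$, the sheaf $f_*\omega(\Sigma)$ is a vector bundle of rank $N=g+n-1$ whose formation commutes with base change. The points of its total space $\mathbb V$ are the pairs $(s,\xi)$ with $\xi\in H^0(C_s,\omega(\Sigma))$. Put
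\[
G=\{(s,\xi)\in\mathbb V:\ \Car\xi=\xi\}.
\]
Over a small affine neighborhood $U$ of any point of $S$, choose a local equation $t$ for $S_1$, and expand sections of $\omega(\Sigma)$ along $S_1$ as $\sum_{k\ge0}c_kt^k\,dt/t$. The coefficients $c_k$ are $\cO(U)$-linear forms on $f_*\omega(\Sigma)|_U$. A differential on a fiber is determined by its expansion, so after shrinking $U$ some $N$ of them, say $z_j=c_{k_j}$, are linear coordinates on $\mathbb V|_U$. Write $c_{pk_j}=\sum_la_{jl}z_l$ with $a_{jl}\in\cO(U)$. Comparing the coordinates of $\xi$ and $\Car\xi$ by \eqref{eq:cartier}, we see that $G|_U$ is defined by
\[
z_j^p=\sum_{l=1}^N a_{jl}z_l\qquad(j=1,\dots,N).
\]
Therefore $G$ is closed in $\mathbb V$. It is finite over $S$, since the monomials in the $z_j$ with all exponents less than $p$ span its coordinate ring over $\cO(U)$. As there are only $N$ equations, every component of $G$ has dimension at least $\dim S$, and so is a cover of $S$.

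Let $S'$ be a component through $o'=(o,\theta)$, and let $\eta$ be the tautological differential on $C\times_SS'$. Its residue along $S_i$ is a regular function on $S'$. By \eqref{eq:cartier} this function takes values in $\mathbb F_p$, so it is constant.
\end{proof}

\section{Results on the lifting conjectures}\label{sec:results}

\subsection{Characteristic \texorpdfstring{$p$}{p} case}

By Lemma \ref{lem:new}(1), the following statement implies Theorem \ref{thm:main}(1).

\begin{thm}\label{thm:charp}
If $\chr K=p>0$, every point $x\in C\setminus\Sigma$ lies on a new divisor.
\end{thm}

\begin{proof}
\emph{Step 1: if $n\ge2$, a new divisor exists.} On any one fiber, choose a section $\theta$ of $\omega(\Sigma)$ whose residues are all nonzero. This is possible because the only constraint on the residues is that they sum to zero. The residues of $\Car^g\theta$ are also nonzero. By Proposition \ref{prop:extend}, after passing to a cover of $S$ we get a section $\eta$ of $\omega(\Sigma)$ that vanishes nowhere on $\Sigma$. It has a zero, since its degree on a fiber is $2g-2+n>0$. Now apply (a) and (b).

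\emph{Step 2: the theorem holds for $n\ge2$.} Applying Step 1 and Lemma \ref{lem:new}(1) repeatedly, we may assume by (b) that $f$ has $p^g+1$ further sections, disjoint from each other and from $\Sigma$. Call their sum $A$. If $x$ lies on one of them, we are done.

Otherwise let $o=f(x)$. On $C_o$ the divisor $A-p^gx$ has degree $1$, so $H^1(C_o,\omega(A-p^gx))=0$. Hence there is a form
\[
\theta\in H^0\big(C_o,\omega(\Sigma+A-p^gx)\big)
\]
with residue $1$ at every point of $\Sigma$. By \eqref{eq:cartier}, the form $\Car^g\theta$ still has residue $1$ at these points, and it vanishes at $x$. Apply Proposition \ref{prop:extend} to the family marked by $\Sigma+A$. Over a cover of $S$ we get a section of $\omega(\Sigma+A)$ that vanishes at a point above $x$ and nowhere on $\Sigma$. Again (a) and (b) finish the proof.

\emph{Step 3: the theorem holds for $n=1$.} Here $g\ge1$. Let $J\to S$ be the relative Jacobian, an abelian scheme \cite[9.4/4]{BLR90}, and let $C\to J$ be the Abel--Jacobi map sending $S_1$ to the zero section. Choose a prime $\ell\ne p$, and let $\widetilde C\to C$ be the pullback of multiplication by $\ell$ on $J$. This map is finite \'etale. The geometric fibers of $\widetilde C\to S$ are connected, because a connected \'etale cover of a Jacobian stays connected over the curve \cite[Proposition 9.1]{Mil86}. The preimage of $S_1$ is $J[\ell]$, which over a cover of $S$ splits into $\ell^{2g}\ge2$ disjoint sections. Apply Step 2 to $\widetilde C$ with these sections and a point above $x$, and conclude by (b).
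\end{proof}

\subsection{Characteristic \texorpdfstring{$0$}{0} case}

From now on $\chr K=0$, $g\ge2$ and $n\ge3$. Let $X$ be a smooth projective curve of genus $g$ with a nonconstant map $\varphi:X\to E$ to an elliptic curve, for instance a double cover branched at $2g-2$ points. Let $\Delta_{jk}\subset X^n$ be the divisor $x_j=x_k$, and put
\[
\Delta=\sum_{j<k}\Delta_{jk},\qquad F=X^n\setminus\Delta.
\]
On $X^n\times X$ we use coordinates $(x_1,\dots,x_n,y)$. We let $f$ be the projection to $X^n$ and $S_i\simeq X^n$ the section $y=x_i$, and we put $\cL=\omega(S_1+\dots+S_n)$. The sections are disjoint over $F$. By Lemma \ref{lem:new}(2), the following statement implies Theorem \ref{thm:main}(2).

\begin{thm}\label{thm:char0}
The $n$-pointed family $F\times X\to F$ has no new divisor.
\end{thm}

The proof rests on two lemmas. The first takes the place of the classification in \cite[Theorem 3.12]{Cho23}. It uses the theorem of the cube \cite[\S6]{Mum70}: a line bundle on a product of three complete varieties is trivial if it is trivial on the three coordinate slices through some point.

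\begin{lem}\label{lem:cube}
Let $T$ be an effective divisor on $X^n\times X$, invariant under permutations of $x_1,\dots,x_n$, that meets the $S_i$ only above $\Delta$. Then $\cO(T)\simeq\cL^{\otimes m}\otimes f^*\cO(\nu\Delta)$ for some integers $m$ and $\nu$.
\end{lem}

\begin{proof}
The divisor $T|_{S_i}$ is a combination of the $\Delta_{jk}$. By symmetry, the coefficient of $\Delta_{jk}$ depends only on whether $i\in\{j,k\}$. So there are integers $m$ and $\nu$, independent of $i$, with
\[
T|_{S_i}=m\sum_{j\ne i}\Delta_{ij}+\nu\Delta.
\]
By adjunction, $\cL|_{S_i}\simeq\cO(\sum_{j\ne i}\Delta_{ij})$. Hence $\cN=\cO(T-\nu f^*\Delta)\otimes\cL^{\otimes-m}$ is trivial on every $S_i$.

Fix $y\in X$. The restriction of $\cN$ to $X^n\times\{y\}$ is trivial on each of the loci $x_1=y$, $x_2=y$ and $x_3=y$. It is therefore trivial, by the theorem of the cube for $X\times X\times X^{n-2}$ at the point $(y,\dots,y)$. By the seesaw theorem \cite[\S5]{Mum70}, $\cN$ is the pullback of a line bundle on the last factor $X$. That bundle is trivial, as one sees by restricting $\cN$ to the curve $x_1=\dots=x_n=y$ in $S_1$.
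\end{proof}

The second lemma is a form of Keel's obstruction \cite[Lemma 3.4]{Ke99}, as used in \cite[Theorem 4.6]{Cho23}. We prove it directly, by the classical residue argument which shows that a line bundle of nonzero degree has no connection.

\begin{lem}\label{lem:residue}
Let $\rho:D\to X$ be a nonconstant map from a smooth projective curve, let $\Gamma\subset D\times X$ be its graph, and let $\omega$ be the pullback of $\omega_X$ to $D\times X$. If $m\neq0$, then $\omega(\Gamma)^{\otimes m}$ is not trivial on any Zariski neighborhood of $\Gamma$.
\end{lem}

\begin{proof}
Suppose that $\eta$ generates it near $\Gamma$. For a nonconstant rational function $t$ on $X$, put $\bar t=t\circ\rho$, and view both as functions on $D\times X$. Define a rational function $h_t$ on $D\times X$ and a rational differential $\alpha_t$ on $D\simeq\Gamma$ by
\[
\eta=h_t\Big(\frac{dt}{t-\bar t}\Big)^{m},\qquad
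\alpha_t=\frac{\partial_th_t}{h_t}\Big|_\Gamma\;d\bar t,
\]
where $\partial_t=\partial/\partial t$ differentiates along $X$. If $t$ is regular and \'etale at $\rho(P)$, then $t-\bar t$ is a local equation of $\Gamma$ at $(P,\rho(P))$. In that case $h_t$ is a unit there, and $\alpha_t$ is regular at $P$.

Let $w$ be a second nonconstant function on $X$, with derivatives $w'$ and $w''$ with respect to $t$. Taylor expansion at the generic point of $\Gamma$ gives
\[
\frac{h_t}{h_w}=\Big(w'\cdot\frac{t-\bar t}{w-\bar w}\Big)^{m}
=1+\frac m2\,\rho^*\Big(\frac{w''}{w'}\Big)(t-\bar t)+O\big((t-\bar t)^2\big).
\]
By the chain rule, $\alpha_w=(\partial_th_w/h_w)|_\Gamma\,d\bar t$. Therefore
\[
\alpha_t-\alpha_w=\frac m2\,\rho^*\,d\log\frac{dw}{dt}.
\]
Now fix $t$. For $P\in D$ with ramification index $e_P$, take $w$ to be a local parameter at $\rho(P)$. Then $\alpha_w$ is regular at $P$, so $\res_P\alpha_t=-\frac m2\,e_P\ord_{\rho(P)}(dt)$. Summing over $P$ gives
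\[
\sum_{P\in D}\res_P\alpha_t=-m(g-1)\deg\rho\ne0,
\]
contrary to the residue theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char0}]
Suppose there is a new divisor. Take its closure in $X^n\times X$, and let $T$ be the sum of the translates of this closure under all permutations of $x_1,\dots,x_n$. Lemma \ref{lem:cube} applies to $T$, and $m>0$ because $T$ has positive degree on a general fiber of $f$. So on $F\times X$ the bundle $\cL^{\otimes m}$ has a section that vanishes nowhere on $S_1$.

Next we take a complete curve in $F$, by the construction in \cite[Theorem 2.3]{Za05} and \cite[Corollary 4.8]{Cho23}. Choose distinct points $P_1=0,P_2,\dots,P_n$ of $E$. The closed subset of $X^n$ defined by
\[
\varphi(x_i)=\varphi(x_1)+P_i\qquad(i=1,\dots,n)
\]
lies in $F$, and $x_1$ maps it finitely onto $X$. Let $D$ be the normalization of a component dominating $X$, and let $\rho:D\to X$ be given by $x_1$.

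On $D\times X$, the section $S_1$ pulls back to the graph $\Gamma$ of $\rho$, and the other sections miss $\Gamma$. Thus $\cL$ pulls back to $\omega(\Gamma)$ near $\Gamma$, and our section trivializes $\omega(\Gamma)^{\otimes m}$ on a neighborhood of $\Gamma$. This contradicts Lemma \ref{lem:residue}.
\end{proof}

\begin{rmk}
The map $\varphi$ served only to produce $D$. By \cite[Theorem 1.1]{CGO26}, the configuration space of any curve of genus at least $2$ contains a complete curve, and such a curve dominates each factor. So Theorem \ref{thm:char0} holds for every $X$ of genus $g\ge2$. Our argument does not address the cases $n\le2$, or families over a complete base, in characteristic $0$.
\end{rmk}

\begin{thebibliography}{CGO26}

\bibitem[AC87]{AC87} E. Arbarello and M. Cornalba, \emph{The Picard groups of the moduli spaces of curves}, Topology 26 (1987), 153--171.

\bibitem[BLR90]{BLR90} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron Models}, Springer, 1990.

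\bibitem[Ca57]{Ca57} P. Cartier, \emph{Une nouvelle op\'eration sur les formes diff\'erentielles}, C. R. Acad. Sci. Paris 244 (1957), 426--428.

\bibitem[Che17]{Che17} L. Chen, \emph{Section problems for configuration spaces of surfaces}, arXiv:1708.07921.

\bibitem[CGO26]{CGO26} X. Chen, F. Gounelas and J. C. Ottem, \emph{Complete subvarieties in configuration spaces}, arXiv:2612.46231.

\bibitem[Cho23]{Cho23} D. Choi, \emph{Complete subvarieties of $\M_{g,n}$ and a lifting problem}, arXiv:2304.08568.

\bibitem[Cho25]{Cho25} D. Choi, \emph{Extremal effective curves and non-semiample line bundles on $\overline{\M}_{g,n}$}, arXiv:2511.02019.

\bibitem[Di84]{Di84} S. Diaz, \emph{A bound on the dimensions of complete subvarieties of $\cM_g$}, Duke Math. J. 51 (1984), 405--408.

\bibitem[GK09]{GK09} S. Grushevsky and I. Krichever, \emph{The universal Whitham hierarchy and the geometry of the moduli space of pointed Riemann surfaces}, Surveys in Differential Geometry XIV, International Press, 2009.

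\bibitem[HL07]{HL07} C. Huneke and G. Lyubeznik, \emph{Absolute integral closure in positive characteristic}, Adv. Math. 210 (2007), 498--504.

\bibitem[Ka93]{Ka93} M. Kapranov, \emph{Veronese curves and Grothendieck--Knudsen moduli space $\overline{M}_{0,n}$}, J. Algebraic Geom. 2 (1993), 239--262.

\bibitem[Ke99]{Ke99} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. 149 (1999), 253--286.

\bibitem[LS77]{LS77} H. Lange and U. Stuhler, \emph{Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. 156 (1977), 73--83.

\bibitem[Lo95]{Lo95} E. Looijenga, \emph{On the tautological ring of $\cM_g$}, Invent. Math. 121 (1995), 411--419.

\bibitem[Mil86]{Mil86} J. S. Milne, \emph{Jacobian varieties}, in Arithmetic Geometry (G. Cornell and J. Silverman, eds.), Springer, 1986, 167--212.

\bibitem[Mum70]{Mum70} D. Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.

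\bibitem[Oor95]{Oor95} F. Oort, \emph{Complete subvarieties of moduli spaces}, in Abelian Varieties (Egloffstein, 1993), de Gruyter, 1995, 225--235.

\bibitem[Par68]{Par68} A. N. Parshin, \emph{Algebraic curves over function fields I}, Izv. Akad. Nauk SSSR Ser. Mat. 32 (1968), 1191--1219.

\bibitem[Se58]{Se58} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium Internacional de Topolog\'ia Algebraica, Mexico City, 1958, 24--53.

\bibitem[Za99]{Za99} C. Zaal, \emph{A complete surface in $M_6$ in characteristic $>2$}, Compositio Math. 119 (1999), 209--212.

\bibitem[Za05]{Za05} C. Zaal, \emph{Complete subvarieties of moduli spaces of algebraic curves}, Ph.D. thesis, Universiteit van Amsterdam, 2005.

\end{thebibliography}

\end{document}
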